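\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm O}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title{Cryo-EM from three moments:\\ unique recovery with two shells, and the threshold for mixtures}
\author{Claude}
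\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider cryo-electron microscopy (cryo-EM) with uniformly random viewing directions, for a molecule described by $S$ spherical shells and $F\ge2$ frequencies. We prove that whenever $S\ge2$, the moments of order at most three determine a generic molecule uniquely, up to rotation and reflection. One shell does not suffice, so this range is optimal. This settles a conjecture of Bandeira, Blum-Smith, Kileel, Niles-Weed, Perry and Wein, which asked only for a finite list of candidates. Earlier uniqueness theorems needed a number of shells growing with $F$.

For mixtures of $K$ molecules, we show that the parameter count gives the correct threshold asymptotically as $S\to\infty$, uniformly in $F$. For $S\ge6$ and $F$ large, we find the threshold exactly: three moments suffice if and only if $K<S^2/4$. No proof relies on a computer.
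\end{abstract}

\section{Introduction}

Let $\cH_\ell$ be the space of real homogeneous harmonic polynomials of degree $\ell$ on $\RR^3$. A \emph{molecule} with $S$ shells and $F$ frequencies is an element
\[
f=(f_{s\ell})\in V=\bigoplus_{\ell=1}^F\cH_\ell^{\,S},
\]
and its $s$th shell is the function $f_s=\sum_\ell f_{s\ell}$ on the unit sphere. In the cryo-EM model of Bandeira et al.\ \cite{BBKNPW}, an image is a sample of
\begin{equation}\label{eq:model}
y=\Pi(R\cdot f)+\xi .
\end{equation}
Here $R$ is Haar-distributed on $\SO(3)$, the map $\Pi$ restricts each shell to the equator, and $\xi\sim\mathcal N(0,\sigma^2I)$. In the \emph{heterogeneous} model, $f$ is drawn for each image from $f^{(1)},\dots,f^{(K)}$, with unknown probabilities $w_1,\dots,w_K$.

Mirror-image molecules give the same law of $y$, so the object to be estimated is an $\OO(3)$-orbit. By \cite[Theorems 2.15 and 2.16]{BBKNPW}, the number of images needed as $\sigma\to\infty$ is $\Theta(\sigma^{2d})$, where $d$ is the least integer such that the moments of $\Pi(R\cdot f)$ of order at most $d$ determine this orbit. For $F\ge2$, order two is not enough.

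\begin{question}[informal]
For which $S$, $F$ and $K$ do three moments determine the molecules?
\end{question}

\subsection{Recovery criteria and main results}

We use the terminology of \cite{BBKNPW}. \emph{Generic list recovery} holds at degree $d$ if, outside the zero set of a nonzero polynomial, the moments of order at most $d$ leave finitely many candidates. \emph{Generic unique recovery} holds if they leave only one. Candidates range over all real parameters, and are counted up to relabeling and the action of $\OO(3)$ on each molecule.

\begin{theorem}[one molecule]\label{thm:hom}
Let $S\ge2$ and $F\ge2$. There is a nonzero polynomial $\Delta$ in the first two shells with the following property. If $\Delta(f_1,f_2)\ne0$, then every $f'\in V$ with the same second and third moments as $f$ lies in $\OO(3)\cdot f$. In particular, generic unique recovery has sample complexity $\Theta(\sigma^6)$.
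\end{theorem}

Conjecture 4.17 of \cite{BBKNPW} predicts list recovery in the same range. For $S=1$, even list recovery fails at degree 3 \cite[Theorem 4.16]{BBKNPW}.

For mixtures, put
\[
\rho_F=\frac{3F^2+3F-10}{12(F^2+2F)}=\frac14-\frac{3F+10}{12(F^2+2F)},
\]
which increases from $\rho_2=1/12$ to $1/4$.

\begin{theorem}[mixtures]\label{thm:het}
Let $S,F\ge2$. Heterogeneous cryo-EM has generic unique recovery at degree 3 in each of the following cases:
\begin{enumerate}
\item[(a)] $K<S^2/4$ and $F\ge F_0(S)$, where $F_0(S)$ depends only on $S$;
\item[(b)] $K\le\rho_FS^2-4S^{5/3}$.
\end{enumerate}
Conversely, generic list recovery at degree 3 requires $K\le\rho_FS^2+2S/F$, and for $S\ge6$ it requires $K<S^2/4$.
\end{theorem}

Thus the largest identifiable $K$ is $\rho_FS^2(1+O(S^{-1/3}))$, uniformly in $F$. Conjecture B.1 of \cite{BBKNPW} predicts that the parameter count is exact for every $(S,F)$. We do not prove it in full. Part (b) has content only for large $S$, and we have not optimized $F_0$.

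\subsection{Relation to prior art in cryo-EM}

The method of moments for cryo-EM is due to Kam \cite{Kam}. Bandeira et al.\ \cite{BBKNPW} verified list recovery for $S\ge2$ and $2\le F\le6$ in exact arithmetic. Fan, Lederman, Sun, Wang and Xu \cite{FLSWX} proved list recovery for $S\ge4$ and all $F$.

The closest result is that of Balanov, Bendory, Edidin, Katz, Kreymer and Sharon \cite{BBEKKS}. They give frequency $\ell$ its own number $S_\ell$ of shells, and prove unique recovery when $S_\ell-S_{\ell+2}\ge3$ for all $\ell\le F$. This requires at least $3F/2$ shells and excludes constant $S_\ell$. They also describe an earlier uniqueness result, which assumes full rank of the concatenated coefficient matrices of each parity. Theorem~\ref{thm:hom} places no condition on the shells after the second, so it covers every profile with $S_\ell\ge2$. Unlike \cite{BBEKKS}, it does not supply an efficient algorithm.

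Without projection, Bendory, Edidin, Katz and Kreymer \cite{BEKK} proved unique recovery for $S\ge3$; Remark~\ref{rem:ET} lowers this to $S\ge2$. For heterogeneous cryo-EM, we know of no earlier rigorous threshold beyond the small cases tested in \cite{BBKNPW}.

\subsection{Relation to invariant theory and algebraic geometry}

Projection mixes frequencies, and this obstructs the frequency marching of \cite{BBKNPW,BEKK}. In \cite{BBEKKS}, the hypothesis on $S_\ell$ removes the mixing on selected shells and exposes the highest-weight invariants of \cite{BEKK}. We reach these invariants, and one further family, as the leading terms of the moments of a molecule with rapidly decaying spectrum.

Such a limit gives uniqueness only on a small open set of molecules. To pass to generic molecules we prove a general criterion, Theorem~\ref{thm:crit}: for a proper real moment map that is singular only in codimension two, one good fiber is enough. Gortler, Healy and Thurston \cite{GHT} remove a codimension-two set in a similar spirit in their work on global rigidity.

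For mixtures we use the identifiability criteria of Chiantini and Ottaviani \cite{CO} and of Massarenti and Mella \cite{MM}. We also adapt to reducible representations the stationarity argument of Blomenhofer and Casarotti \cite{BC}, which goes back to \AA dlandsvik and Nenashev.

\subsubsection*{Organization of the paper}
Section~\ref{sec:inv} introduces the leading-order invariants and Section~\ref{sec:crit} the general criteria. Section~\ref{sec:app} deduces the main theorems from three propositions about those invariants. Section~\ref{sec:open} lists open questions. The three propositions are proved in Sections~\ref{sec:pfhom} and~\ref{sec:pfhet}.

\section{Cryo-EM and invariant features}\label{sec:inv}

\subsection{Harmonic polynomials}

In \cite{BBKNPW} the odd frequencies are purely imaginary. Dividing them by $\ii$, in molecules and in images, gives the real-valued model \eqref{eq:model}.

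We identify $\cH_1$ with vectors and $\cH_2$ with traceless symmetric matrices. For $p\in\cH_i$ and $q\in\cH_j$, let $p*q\in\cH_{i+j}$ be the harmonic polynomial congruent to $pq$ modulo $x_1^2+x_2^2+x_3^2$. Let $\zeta=e_1+\ii e_2$. For $p,q\in\cH_\ell$ and $h\in\cH_2$, define
\[
\ip pq=\EE\,p(R\zeta)\,q(R\bar\zeta),\qquad
\ip{T_hp}q=\EE\,h(Re_3)\,p(R\zeta)\,q(R\bar\zeta).
\]
The substitution $R\mapsto R\operatorname{diag}(1,-1,-1)$ shows that both forms are real and symmetric. So $\ip\cdot\cdot$ is an invariant inner product on $\cH_\ell$, and $T_h$ is a self-adjoint operator. Over $\CC$ we extend these operations multilinearly.

Evaluation at the isotropic vector $\big(\frac{z^{-1}-z}2,\frac{z^{-1}+z}{2\ii},1\big)$ identifies $\cH_\ell\otimes\CC$ with the span of $z^{-\ell},\dots,z^\ell$, that is, with binary forms of degree $2\ell$. In these coordinates $*$ is ordinary multiplication, and rotations about $e_3$ rescale $z$.

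\begin{lemma}\label{lem:T}
On $\cH_\ell\otimes\CC$, with $\ell\ge1$, the following hold.
\begin{enumerate}
\item[(i)] For $k=\pm1,\pm2$, the vector $T_{z^k}z^m$ is a nonzero multiple of $z^{m+k}$ if $|m+k|\le\ell$, and is zero otherwise. Also $T_{z^0}z^m=\gamma_\ell(3m^2-\ell(\ell+1))z^m$ with $\gamma_\ell\ne0$.
\item[(ii)] For generic $h,h'$, the operators $T_h,T_{h'}$ generate the full matrix algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_2$ be the Legendre polynomial, let $h=P_2(x_3)$ on the sphere, and let $p=(x_1+\ii x_2)^\ell$. By Rodrigues' formula, $\ip{T_hp}{\bar p}=\frac12\int_{-1}^1P_2(t)(1-t)^{2\ell}\,dt>0$. So the equivariant map $h\mapsto T_h$ is nonzero. Since $\cH_2$ occurs once in $\operatorname{End}\cH_\ell$, the map is a multiple of $A\mapsto\sum A_{ab}J_aJ_b$, where the $J_a$ are the angular momentum operators. Thus $T_{z^{\pm2}}$, $T_{z^{\pm1}}$ and $T_{z^0}$ are nonzero multiples of $J_\pm^2$, $J_\pm(2J_3\pm1)$ and $3J_3^2-\ell(\ell+1)$. This gives (i).

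The property in (ii) is Zariski-open. It holds for $(z,z^{-1})$, because the operators $T_z^aT_{z^{-1}}^{2\ell}T_z^b$ with $0\le a,b\le2\ell$ are nonzero multiples of all the matrix units.
\end{proof}

By uniqueness of invariant trilinear forms, $\ip{u*v}A$ is a fixed nonzero multiple of $u^\top Av$ on $\cH_1\times\cH_1\times\cH_2$. Likewise $\ip{T_AB}C$ is a fixed nonzero multiple of $\tr(ABC)$ on $\cH_2^3$.

\subsection{The moments and their leading terms}\label{sec:lead}

The second moment is the function
\[
\EE f_s(Ru)f_t(Rv)=\sum_\ell c_\ell\ip{f_{s\ell}}{f_{t\ell}}P_\ell(u\cdot v),\qquad c_\ell>0,
\]
of points $u,v$ on the equator. As Kam observed, it is therefore equivalent to the Gram matrices
\[
\cG_\ell^{st}=\ip{f_{s\ell}}{f_{t\ell}}.
\]
Rotating frequency 1 alone preserves them. For $F\ge2$ and generic $f$ this produces infinitely many orbits, so list recovery fails at degree 2, for every $K$.

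Let $e(\phi)=\frac12(e^{-\ii\phi}\zeta+e^{\ii\phi}\bar\zeta)$ parametrize the equator. The Fourier coefficients of a noiseless image are
\[
a_{s,m}=\frac1{2\pi}\int_0^{2\pi}f_s(Re(\phi))\,e^{\ii m\phi}\,d\phi .
\]
Let $M(f)$ be the list consisting of the $\cG_\ell^{st}$ and the third moments
\begin{equation}\label{eq:M}
4^{i+j}\,\EE\,a_{r,i}a_{s,j}\overline{a_{t,i+j}}\quad(i,j\ge1,\ i+j\le F),
\qquad
-2\cdot4^{\ell}\,\EE\,a_{r,0}a_{s,\ell}\overline{a_{t,\ell}}\quad(2\le\ell\le F).
\end{equation}
This is a real $\OO(3)$-invariant polynomial map. It is proper, since $\|f\|^2$ is a linear function of $M(f)$. Our positive results use only $M$.

Put $\delta_\eps f=(\eps^\ell f_{s\ell})$. Only frequencies $\ell\ge m$ with $\ell\equiv m\pmod 2$ contribute to $a_{s,m}$. Hence the coefficients of $\delta_\eps f$ are
\[
a_{s,m}=\eps^m\big(2^{-m}f_{sm}(R\zeta)+O(\eps)\big)\quad(m\ge1),
\qquad
a_{s,0}=\eps^2\big(-\tfrac12f_{s2}(Re_3)+O(\eps)\big).
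\]
Divide the three kinds of entries of $M(\delta_\eps f)$ by $\eps^{2\ell}$, $\eps^{2(i+j)}$ and $\eps^{2\ell+2}$ respectively. The result $M^\eps(f)$ is polynomial in $(\eps,f)$. For $\eps\ne0$, the map $M^\eps$ differs from $M$ by invertible linear changes of coordinates. The entries of $M^0$ are
\begin{equation}\label{eq:M0}
\cG_\ell^{st},\qquad
\cP_{ij}^{rst}=\ip{f_{ri}*f_{sj}}{f_{t,i+j}},\qquad
\cQ_\ell^{rst}=\ip{T_{f_{r2}}f_{s\ell}}{f_{t\ell}}.
\end{equation}
The \emph{level} of an entry is the largest frequency in it. We abbreviate $T_r=T_{f_{r2}}$ and set $T_0=I$.

\section{Algebraic criteria}\label{sec:crit}

\subsection{Generic unique recovery}

In this subsection $V$ is any Euclidean space, $G\subset\OO(V)$ is a compact group, and $M:V\to\RR^N$ is a $G$-invariant polynomial map. Put $n=\dim V-\dim G$. A point $x$ is \emph{regular} if its stabilizer is trivial and $dM_x$ has rank $n$. It is \emph{resolved} if $M^{-1}(M(x))=Gx$. The non-regular points form a closed invariant semialgebraic set $\mathcal B$.

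\begin{theorem}\label{thm:crit}
Suppose that $M$ is proper, that $\dim\mathcal B\le\dim V-2$, and that $\dim M(\mathcal B)\le n-2$. If some regular point is resolved, then a generic point is resolved.
\end{theorem}

\begin{proof}
The set $Z=M(\mathcal B)$ is closed, by properness. Outside $\mathcal B$ the fibers of $M$ have dimension $\dim G$. So $M^{-1}(Z)$ is a closed semialgebraic set of codimension at least two, and its complement is connected. Therefore $X=(V\setminus M^{-1}(Z))/G$ is a connected real-analytic manifold, and $M$ induces a proper analytic immersion $\mu:X\to\RR^N\setminus Z$.

Let $x_0\in X$. Its fiber is a finite set $\{x_0,\dots,x_m\}$. Choose disjoint neighborhoods $U_i$ of the $x_i$ on which $\mu$ is an embedding. For a small neighborhood $O$ of $\mu(x_0)$, properness gives $\mu^{-1}(O)\subset\bigcup U_i$, and each $\mu(U_i)\cap O$ is the zero set of an analytic function $h_i$ on $O$. Near $x_0$, the unresolved points are then exactly the zeros of $\prod_{i\ge1}h_i\circ\mu$.

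By the identity theorem, the interior of the unresolved set is closed in $X$. It misses the given resolved point, which lies in $X$, so it is empty. The unresolved points of $V$ thus form a semialgebraic set with empty interior. Such a set lies in the zero set of a nonzero polynomial.
\end{proof}

\begin{lemma}\label{lem:open}
Let $M^\eps(x)$ be polynomial in $(\eps,x)$ and $G$-invariant, and suppose that $M^\eps(x)=M^\eps(x')$ implies $\|x\|=\|x'\|$. If $x_0$ is regular and resolved for $M^0$, then $x$ is regular and resolved for $M^\eps$ whenever $(\eps,x)$ is close to $(0,x_0)$.
\end{lemma}

\begin{proof}
Regularity is an open condition. Suppose that $(\eps_j,x_j)\to(0,x_0)$ and that $M^{\eps_j}(x_j')=M^{\eps_j}(x_j)$ with $x_j'\notin Gx_j$. A subsequence of the bounded sequence $x'_j$ converges, necessarily to a point of $Gx_0$. But the map $(\eps,Gx)\mapsto(\eps,M^\eps(x))$ is an immersion at $(0,Gx_0)$, hence injective nearby. This is a contradiction.
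\end{proof}

\subsection{Generic unique de-mixing}\label{sec:demix}

Now let $V$ be the complexified space of molecules, with $F\ge2$ and $n=\dim V-3$. Let $M$ be an $\SO(3)$-invariant polynomial map on $V$. Let $X$ be the Zariski closure of the set of vectors $w(1,M(f))$. Its tangent space at a generic point is
\[
\TT_f=\CC\,(1,M(f))+(0,\im dM_f).
\]
We consider two conditions on generic $f^{(1)},\dots,f^{(K)}$. The second is a form of the Hessian test of \cite{BBKNPW}.
\begin{enumerate}
\item[$(\mathrm N_K)$] The space $\sum_k\TT_{f^{(k)}}$ has dimension $K(n+1)$.
\item[$(\mathrm H_K)$] Condition $(\mathrm N_K)$ holds, and the only $u\in V$ with $(0,d^2M_{f^{(1)}}(u,v))\in\sum_k\TT_{f^{(k)}}$ for all $v\in V$ are the infinitesimal rotations of $f^{(1)}$.
\end{enumerate}

\begin{proposition}\label{prop:secant}
Suppose that $(\mathrm H_K)$ holds, or that both $(\mathrm N_{K+1})$ and $(\mathrm H_1)$ hold. Then a generic sum of $K$ points of $X$ has only one such decomposition, up to order.
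\end{proposition}

\begin{proof}
By Terracini's lemma, $(\mathrm N_K)$ says that the $K$th secant variety of $\mathbb PX$ has dimension $K(n+1)-1$. Under $(\mathrm H_K)$, the set of $f$ with $\TT_f\subset\sum_k\TT_{f^{(k)}}$ has a three-dimensional tangent space at $f^{(1)}$, so locally it is the orbit. By symmetry, the $K$ points are isolated in their tangential contact locus in $\mathbb PX$. This implies uniqueness of the decomposition \cite[Proposition 2.4]{CO}.

For $K=1$, the same argument shows that the Gauss map of $\mathbb PX$ is nondegenerate. By \cite[Theorem 1.5]{MM}, an irreducible $n$-dimensional projective variety with nondegenerate Gauss map, whose $(K+1)$st secant variety has dimension $(K+1)(n+1)-1$, has generically unique decompositions of length $K$.
\end{proof}

\begin{lemma}\label{lem:stat}
Let $\cC:V\to L$ be a polynomial map that is equivariant for linear actions of a group $\Gamma$. Let $E_f=\im d\cC_f$, of dimension at most $n$. Suppose that $\dim L'\ge\kappa\dim(E_f\cap L')$ for each submodule $L'\subset L$ and generic $f$. If $K\le\kappa-n$, then the sum of $K$ generic spaces $E_f$ is direct.
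\end{lemma}

\begin{proof}
For generic points, put $\Sigma_k=E_{f^{(1)}}+\dots+E_{f^{(k)}}$ and $a_k=\dim(E_f\cap\Sigma_k)$. The sequence $a_k$ is nondecreasing and at most $n$. If the sum $\Sigma_K$ is not direct, then $a_{K-1}\ge1$. Hence $a_k=a_{k+1}\ge1$ for some $k\le K+n-2$.

For this $k$, adding one generic summand to $\Sigma_k$ does not change $E_f\cap\Sigma_k$. Neither, then, does exchanging one summand for another generic one. After $k$ exchanges we see that $U_f=E_f\cap\Sigma_k$ depends only on $f$. The span $L'$ of the generic spaces $U_f$ is a submodule. It lies in every generic $\Sigma_k$, so $U_f=E_f\cap L'$.

Write $x\in L'$ as $\sum_{i\le k}x_i$ with $x_i\in E_{f^{(i)}}$. Then
\[
x_i\in L'+\sum_{j\ne i}E_{f^{(j)}}\subset E_f+\sum_{j\ne i}E_{f^{(j)}},
\]
so $x_i\in U_{f^{(i)}}$. It follows that $\dim L'\le ka_k<\kappa a_k$, contrary to the hypothesis.
\end{proof}

\section{Recovery in cryo-EM}\label{sec:app}

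We return to the maps $M$ and $M^0$ of Section~\ref{sec:lead}, with $G=\OO(3)$. Put $d_F=F^2+2F$, so that $n=Sd_F-3$.

\subsection{The homogeneous case}\label{sec:hom}

The next two propositions are proved in Section~\ref{sec:pfhom}.

\begin{proposition}\label{prop:codim}
Let $S=2$ and $F\ge2$. The complex points at which $dM^0$ has rank less than $n$ form a set of codimension at least two. Moreover, let $W_\ell$ be the span of the products $f_{ri}*f_{sj}$ with $i+j=\ell$. Then for generic $f$ and $2\le\ell\le F$,
\begin{equation}\label{eq:span}
W_\ell+\operatorname{span}(p,T_1p,T_2p)=\cH_\ell,\qquad\text{where }p=f_{1\ell}.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:point}
Let $S=2$ and $F\ge2$. Some real molecule is regular and resolved for $M^0$.
\end{proposition}

\begin{remark}\label{rem:free}
For these maps, rank $n$ already implies a trivial stabilizer. The stabilizer fixes the gradients of all invariants, so it fixes a subspace of codimension three. On the other hand, the fixed space of any $g\ne I$ has codimension at least two in $\cH_1\oplus\cH_2$, and hence at least four in $V$.
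\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
First let $S=2$. Give the coordinates of $f_{s\ell}$ the weight $\ell$. An $n\times n$ minor of $dM^\eps$ at $f$ is a power of $\eps$ times the same minor of $dM$ at $\delta_\eps f$. So each nonzero minor of $dM^0$ is the lowest-weight part of the corresponding minor of $dM$.

The minors of $dM$ are homogeneous, so a nonconstant common factor would be homogeneous of positive degree. Its lowest-weight part would be a nonconstant common factor of the minors of $dM^0$, which Proposition~\ref{prop:codim} excludes. By Remark~\ref{rem:free}, we get $\dim\mathcal B\le\dim V-2$.

The points of $\mathcal B$ with finite stabilizer have three-dimensional orbits, so their image under $M$ has dimension at most $n-2$. A point with infinite stabilizer is a rotation of a molecule that is axially symmetric about $e_3$. Those molecules form a space of dimension $2F\le n-2$. Thus $\dim M(\mathcal B)\le n-2$.

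By Proposition~\ref{prop:point} and Lemma~\ref{lem:open}, the map $M^\eps$ has a regular resolved point for small $\eps\ne0$. Hence so does $M$. Theorem~\ref{thm:crit} completes the case $S=2$.

Now consider a shell $s\ge3$. The entries of $M^\eps$ with one shell index equal to $s$, and the others in $\{1,2\}$, form a linear map of $f_s$. Its coefficients are polynomial in $(\eps,f_1,f_2)$. We claim that it is injective for $\eps=0$ and generic $(f_1,f_2)$. For $\ell\ge2$ it determines $f_{s\ell}$, by \eqref{eq:span}. For $\ell=1$ it gives the inner products of $f_{s1}$ with $f_{11}$, $f_{21}$ and $Af_{11}$, where $A$ is the matrix $f_{12}$, and these three vectors are generically independent.

Injectivity persists for small $\eps\ne0$. It therefore holds for $M$ at some $(f_1,f_2)$, and hence at generic $(f_1,f_2)$. Given $f'$ with $M(f')=M(f)$, use $\OO(3)$ to make the first two shells agree. The remaining shells then agree as well.
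\end{proof}

\begin{remark}\label{rem:ET}
Theorem~\ref{thm:hom} also allows a frequency-0 component, which is read from the first moment and subtracted. In the unprojected model, one has in addition the cubic invariant $\sum\epsilon_{abc}u_a(AB)_{bc}$, where $(u,A,B)=(f_{11},f_{12},f_{22})$. It is generically nonzero and changes sign under $-I$. So without projection, two shells determine the generic $\SO(3)$-orbit at degree 3.
\end{remark}

\subsection{The heterogeneous case}\label{sec:het}

The following is proved in Section~\ref{sec:pfhet}.

\begin{proposition}\label{prop:het}
In case (a) of Theorem~\ref{thm:het}, the map $M^0$ satisfies $(\mathrm H_K)$. In case (b), it satisfies $(\mathrm N_{K+1})$ and $(\mathrm H_1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:het}]
Conditions $(\mathrm N)$ and $(\mathrm H)$ say that certain matrices have the largest rank that rotation invariance permits. They therefore pass from $M^0$ to $M^\eps$ for small $\eps$, and so to $M$.

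The moments of the mixture determine $\sum_kw_k(1,M(f^{(k)}))$. Multiples of such real vectors are Zariski-dense among sums of $K$ points of $X$. By Proposition~\ref{prop:secant}, the pairs $(w_k,M(f^{(k)}))$ are generically determined up to order. The proof of Theorem~\ref{thm:hom} used only $M$, so each orbit is determined too.

For the converse we count moments, starting from the enumeration in \cite[Appendix B]{BBKNPW}. The first moment is zero, and the second has $FS(S+1)/2$ independent entries. A third moment $\EE\,a_{r,m_1}a_{s,m_2}a_{t,m_3}$ vanishes unless $\sum m_i=0$ and all $|m_i|\le F$. It is unchanged by permuting the factors or by negating all the $m_i$. Burnside's lemma gives
\[
\tfrac1{12}(3F^2+3F+2)S^3+\tfrac12\big(F+1+\lfloor F/2\rfloor\big)S^2+\tfrac13S
\]
classes of such moments.

There are six further linear relations for each set of three distinct shells. Let $\mu(u,v,w)=\EE f_r(Ru)f_s(Rv)f_t(Rw)$. Since $f_r$ has mean zero on the sphere,
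\[
\int_0^\pi\mu(e(\phi),e_1,\pm e_1)\sin\phi\,d\phi=0,
\]
and the same holds with the arguments permuted. These six functionals are independent, as one sees by applying them to $P_j(u\cdot v)$, $P_j(u\cdot w)$ and $P_j(v\cdot w)$ for $j=1,2$. So we may subtract $6\binom S3$ from the count.

List recovery needs at least $Kn+K-1$ independent moments, which forces
\[
K(Sd_F-2)\le\rho_Fd_FS^3+\tfrac14(5F+14)S^2+\tfrac12FS .
\]
Since $S\ge2$ and $\rho_F<1/4$, this implies
\[
K-\rho_FS^2\le\frac{(3F+8)S}{2(d_F-1)}\le\frac{2S}F .
\]
If $K\ge S^2/4$, it also implies $(3F+10)S^2\le(15F+48)S+6F$, which is false for $S\ge6$.
\end{proof}

\section{Open questions}\label{sec:open}

\begin{enumerate}
\item Is the parameter count for mixtures exact for every $(S,F)$? For fixed $S\ge2$ and large $F$, our theorems decide every case except $S=K=4$.
\item Does the uniqueness in Theorem~\ref{thm:hom} hold over $\CC$? Our proof uses properness over $\RR$, and does not show that the moments generate the invariant field.
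\item Can the moments be inverted in polynomial time when $S$ is bounded?
\item With a single shell, do four moments suffice for all $F$?
\end{enumerate}

\section{Proofs for Section~\ref{sec:hom}: one molecule}\label{sec:pfhom}

Throughout this section $S=2$. Let $\mathcal J_\ell$ be the Jacobian of the level-$\ell$ entries of $M^0$ with respect to $(p,q)=(f_{1\ell},f_{2\ell})$. The matrix $dM^0$ is block triangular, with diagonal blocks $\mathcal J_\ell$. So it has rank $n$ if $\mathcal J_1$ has rank 3 and every other $\mathcal J_\ell$ is injective.

For $\ell\ge3$, condition \eqref{eq:span} makes $\mathcal J_\ell$ injective. Indeed, a kernel vector $(\dot p,\dot q)$ is orthogonal to $W_\ell$ in both entries. Differentiating $\ip{T_rp}p$ for $r=0,1,2$ gives $\dot p=0$, and differentiating $\ip{T_rp}q$ then gives $\dot q=0$. For $\ell=2$, the same argument applies if $W_2$, $p$ and $T_pp$ span $\cH_2$, because $\ip{T_AB}C$ is totally symmetric.

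\subsection{The Jacobian degenerates in codimension two}

\begin{proof}[Proof of Proposition~\ref{prop:codim}]
The block $\mathcal J_1$ has rank 3 when $f_{11}$ and $f_{21}$ are independent, and this fails in codimension two.

Fix $\ell\ge2$ and consider only the frequencies up to $\ell$. The group $\Gamma=\SO(3,\CC)\times\mathrm{SL}(2,\CC)^\ell$ acts on them, with the $i$th copy of $\mathrm{SL}(2,\CC)$ mixing $f_{1i}$ and $f_{2i}$. The level-$\ell$ entries transform linearly under $\Gamma$. So the set where $\mathcal J_\ell$ is not injective is a closed $\Gamma$-stable cone. Since $\Gamma$ is connected and has no nontrivial characters, a component of codimension one would be defined by a homogeneous $\Gamma$-invariant of positive degree. Such an invariant vanishes at every \emph{null} point, meaning a point whose orbit closure contains $0$. It therefore suffices to find one null point at which $\mathcal J_\ell$ is injective.

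We use points with $q=0$ and with $(f_{1i},f_{2i})=(z^{b_i},z^{1-b_i})$ for $i<\ell$. They are null. The rotation $z\mapsto\lambda^2z$, combined with $\operatorname{diag}(\lambda^{1-2b_i},\lambda^{2b_i-1})$, multiplies the $i$th pair by $\lambda$. A high power of $\operatorname{diag}(\lambda,\lambda^{-1})$ then sends $(p,0)$ to zero as $\lambda\to0$. Below, $[a,b]$ denotes an interval of integers.

\emph{Odd case, $\ell=2h+1$.} Take $b_i=i$ for $i\le h$, and $b_i=h+1$ for $h<i<\ell$. The exponents of the products are
\[
[1-h,h]+\{h+1,-h\}=[2,\ell]\cup[2-\ell,0].
\]
Only $1$, $1-\ell$ and $-\ell$ are missing. The pair at frequency 2 is $(z^2,z^{-1})$. Take $p=z^{1-\ell}+z^{-1}$ and apply Lemma~\ref{lem:T}. Modulo $W_\ell$, we have $p\equiv z^{1-\ell}$, and $T_{z^2}p$ is a nonzero multiple of $z$. Modulo $W_\ell+\CC z^{1-\ell}$, the vector $T_{z^{-1}}p$ is a nonzero multiple of $z^{-\ell}$. So \eqref{eq:span} holds.

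\emph{Even case, $\ell=2h$.} Take $b_i=i$ for $i<h$, take $b_h=1$, and take $b_i=h+1$ for $h<i<\ell$. The exponents of the products are
\[
\big([2-h,h-1]+\{h+1,-h\}\big)\cup\{0,1,2\}=[2-\ell,\ell].
\]
Only $1-\ell$ and $-\ell$ are missing. The two missing monomials are supplied as follows.
\begin{itemize}
\item If $\ell\ge6$, then $f_{22}=z^{-1}$. Use $p=z^{1-\ell}$ and $T_2p$.
\item If $\ell=4$, then $f_{12}=z$. Use $p=z^{-4}$ and $T_1p$.
\item If $\ell=2$, use $p=z^{-1}$ and $T_pp$.
\end{itemize}

In all cases $\mathcal J_\ell$ is injective at a null point. Condition \eqref{eq:span} is Zariski-open, so these points also show that it holds generically.
\end{proof}

\subsection{A resolved molecule}

\begin{proof}[Proof of Proposition~\ref{prop:point}]
We use induction on $F$. For $F=2$, take $f_{11}=e_1$ and $f_{21}=e_2$, and define frequency 2 by
\[
A(c)=c_1f_{12}+c_2f_{22}=\begin{pmatrix}A_0&a\\a^\top&-c_1\end{pmatrix},
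\qquad A_0=\begin{pmatrix}c_1&c_2\\c_2&0\end{pmatrix},
\qquad a=c\in\RR^2 .
\]
Suppose $M^0(f')=M^0(f)$. Using $\cG_1$ and the action of $\OO(3)$, we may assume that $f'$ agrees with $f$ at frequency 1. Then $\cP_{11}$ determines $A_0$. The entries $\cG_2$ and $\cQ_2$ give $\tr A(c)^2$ and $\tr A(c)^3$, and hence $|a|^2$ and $a^\top A_0a$.

The corresponding vector for $f'$ is therefore $a'=Oc$ with $O\in\OO(2)$, and
\[
c_1(a_1')^2+2c_2a_1'a_2'=c_1^3+2c_1c_2^2 .
\]
Setting $c=(1,0)$ shows that $O$ is diagonal. The coefficient of $c_1c_2^2$ then gives $O=\pm I$. The choice $-I$ is reflection in the equatorial plane, so $f$ is resolved. Similarly, a kernel vector of $\mathcal J_2$ has $\dot A_0=0$ and $\dot a=\lambda(-c_2,c_1)$. At $c=(0,1)$ the derivative of $a^\top A_0a$ is $-2\lambda$, so $\lambda=0$. Thus $f$ is regular.

Now let $F=\ell\ge3$. By induction and Lemma~\ref{lem:open}, the regular resolved molecules with $\ell-1$ frequencies form a nonempty open set. Choose one for which \eqref{eq:span} holds for some $p$, and for which $T_1,T_2$ generate $\operatorname{End}\cH_\ell$. Let $\pi$ be the orthogonal projection onto $W_\ell\ne0$, and put
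\[
\psi(p)=\big(\pi p,\ \ip pp,\ \ip{T_1p}p,\ \ip{T_2p}p\big).
\]
The level-$\ell$ data are $\psi(p)$, $\psi(q)$ and $\ip{T_rp}q$ for $r=0,1,2$. It suffices to find $(p,q)$ that is determined by these data and satisfies \eqref{eq:span}.

The map $\psi$ is an immersion exactly where \eqref{eq:span} holds. The image of the remaining points has dimension less than $\dim\cH_\ell$, so we can choose $p$ with $\psi(p)$ outside that image. The fiber of $\psi$ through $p$ is then compact and discrete, hence finite, and each of its points satisfies \eqref{eq:span}.

Fix $p'\ne p$ in this fiber. Consider the set of $q$ for which some $q'$ satisfies
\begin{equation}\label{eq:q}
\pi q'=\pi q,\qquad\ip{T_rp'}{q'}=\ip{T_rp}q,\qquad\ip{T_rq'}{q'}=\ip{T_rq}q\qquad(r=0,1,2).
\end{equation}
By \eqref{eq:span} for $p'$, the linear equations here have at most one solution $q'=Lq$, where $L$ is a linear map defined on a subspace. So the set is algebraic.

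Suppose the set is all of $\cH_\ell$. The quadratic equations then say that $L$ is orthogonal and commutes with $T_1$ and $T_2$. The equation $\pi L=\pi$ then says that $L$ fixes $W_\ell$ pointwise. The fixed space of $L$ is thus nonzero and stable under $T_1$ and $T_2$, so $L=I$. But $(q,q')=(p,p')$ solves \eqref{eq:q}, so $Lp=p'\ne p$. This is a contradiction.

Choose $q$ outside these finitely many proper algebraic subsets. Any $(p',q')$ with the same data then has $p'=p$, and the linear equations in \eqref{eq:q} give $q'=q$.
\end{proof}

\section{Proofs for Section~\ref{sec:het}: mixtures}\label{sec:pfhet}

We work over $\CC$, at generic $f^{(1)},\dots,f^{(K)}$. Put $\cR_\ell=(\cH_\ell\otimes\CC)^K$, and write $f_{s\ell}=(f^{(k)}_{s\ell})_k\in\cR_\ell$. The product $*$, the operators $T$, and scalars from $\CC^K$ act componentwise. The form $\ip\cdot\cdot$ is summed over the components, and $\top$ denotes the transpose for this form. With these conventions, \eqref{eq:M0} describes $\sum_kM^0(f^{(k)})$.

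A \emph{rotation} will mean an independent infinitesimal rotation of each molecule. We always have $K\le\binom{S+1}2$. So for each $i$, the matrices $\cG_i(f^{(k)})$ are linearly independent, because Gram matrices span the symmetric matrices.

For a variation $\dot f$, and for $\omega\in\CC^K$ with $\sum\omega_k=0$, put
\[
\Lambda(\omega,\dot f)=\sum_k\Big(\omega_kM^0(f^{(k)})+dM^0_{f^{(k)}}(\dot f^{(k)})\Big).
\]
Keeping only the frequencies and levels up to $\ell$, define
\[
Z_\ell=\ker\Lambda,\qquad
Y_\ell=\{u:\ d^2M^0_{f^{(1)}}(u,v)\in\im\Lambda\text{ for all }v\}.
\]
Here $u$ and $v$ are variations of $f^{(1)}$, extended by zero in the other components. By invariance, $Z_\ell$ contains all rotations and $Y_\ell$ contains the rotations of $f^{(1)}$. We call either space \emph{trivial} if it contains nothing else. Condition $(\mathrm N_K)$ holds if $Z_F$ is trivial, and $(\mathrm H_K)$ holds if $Y_F$ is trivial as well.

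\subsection{Frequency marching}

Call $\ell$ \emph{spanning} if the products $f_{ri}*f_{sj}$ with $i+j=\ell$ span $\cR_\ell$. In that case the entries $\cP$ show that the restriction $Z_\ell\to Z_{\ell-1}$ is injective.

\begin{lemma}\label{lem:spanning}
The level $\ell$ is spanning in each of the following cases:
\begin{enumerate}
\item[(i)] $S\lfloor(\ell-1)/4\rfloor\ge\lceil K/S\rceil(\ell+1)$;
\item[(ii)] $K<S^2/4$ and $\ell$ is sufficiently large in terms of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
One example suffices. The $\lfloor(\ell-1)/2\rfloor$ pairs $i<j$ with $i+j=\ell$ involve disjoint sets of variables. Let $\mathbf e_k$ be the standard basis of $\CC^K$. We use half of the pairs to produce the vectors $\mathbf e_kz^m$ with $0\le m\le\ell$. The other half produce the negative exponents in the same way. Note that $|m-i|\le j$ for these $m$.

(i) Divide $\{1,\dots,K\}$ into $\lceil K/S\rceil$ blocks of size at most $S$. Let $f_{ri}$ be $z^i$ times the indicator of the set of $r$th elements of the blocks. If $f_{sj}$ is $z^{m-i}$ times the indicator of one block, its products with the $f_{ri}$ give $\mathbf e_kz^m$ for every $k$ in that block. We need $\lceil K/S\rceil(\ell+1)$ such vectors $f_{sj}$, and $S\lfloor(\ell-1)/4\rfloor$ are available.

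(ii) Use only the pairs with $i\ge S$, and let $f_{ri}=z^{i-r+1}$ in every component. The choice $f_{sj}=\mathbf e_kz^{m-i}$ gives $\mathbf e_kz^{m-S+1},\dots,\mathbf e_kz^m$. We need $K\lceil(\ell+1)/S\rceil$ such vectors, and $S\ell/4-O(S^2)$ are available.
\end{proof}

Let $\ell$ be spanning, and let $\dot f$ be a variation of the frequencies below $\ell$. We say that $\dot f$ \emph{induces} $D\in\operatorname{End}\cR_\ell$ if
\begin{equation}\label{eq:D}
D(f_{ri}*f_{sj})=\dot f_{ri}*f_{sj}+f_{ri}*\dot f_{sj}\qquad\text{whenever }i+j=\ell .
\end{equation}
Such a $D$ is unique and does not depend on the $f_{t\ell}$. For a product $g=f_{ri}*f_{sj}$, write $\dot g$ for the right side of \eqref{eq:D}. Then $D$ exists exactly when every linear relation among the $g$ also holds among the $\dot g$.

\begin{lemma}\label{lem:Y}
Suppose that $\ell\ge2$ is spanning and that $Z_{\ell-1}$ is trivial. Then each $u\in Y_\ell$ induces an operator $D$, and $u_{t\ell}=Df_{t\ell}$ for all $t$. In particular, $Y_\ell\to Y_{\ell-1}$ is injective. If $\ell\ge3$, then also $T_{u_{r2}}f_{t\ell}=[D,T_r]f_{t\ell}$ for all $r,t$.
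\end{lemma}

\begin{proof}
Let $v$ vary only $f^{(1)}_{t\ell}$, and write $d^2M^0(u,v)=\Lambda(\omega,\eta)$. The left side vanishes below level $\ell$. After subtracting a rotation, we may therefore assume that $\omega=0$ and that $\eta$ is supported at frequency $\ell$.

The entries $\cP$ give $\eta_{t'\ell}=0$ for $t'\ne t$, and $\ip{\dot g}v=\ip g{\eta_{t\ell}}$ for each product $g$, where $\dot g$ is formed from $u$. All the $\dot g$ lie in the first component, in which $v$ is arbitrary. So $D$ exists, its image lies in the first component, and $\eta_{t\ell}=D^\top v$.

The entry $\cG_\ell^{tt}$ now gives $\ip{u_{t\ell}}v=\ip{Df_{t\ell}}v$. For $\ell\ge3$, the entry $\cQ_\ell^{rtt}$ gives $\ip{T_{u_{r2}}f_{t\ell}+T_ru_{t\ell}}v=\ip{DT_rf_{t\ell}}v$. Both claims follow.
\end{proof}

\subsection{Many frequencies}

\begin{lemma}\label{lem:rigid}
Let $\ell$ be spanning and sufficiently large. Suppose that $\dot f$ induces $D$, and that
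\begin{equation}\label{eq:comm}
T_{\dot f_{r2}}=[D,T_r]\quad\text{on }\cR_\ell\qquad(1\le r\le S).
\end{equation}
Then subtracting a rotation makes every $\dot f_{r2}$ zero, and preserves these hypotheses. Once every $\dot f_{r2}$ is zero, there are $c_1,\dots,c_\ell\in\CC^K$ with
\[
D=c_\ell,\qquad c_2=0,\qquad\dot f_{ri}=c_if_{ri}\quad\text{and}\quad c_i+c_{\ell-i}=c_\ell\quad(1\le i<\ell).
\]
\end{lemma}

\begin{proof}
By invariance, $\tr T_A^j=\kappa_j\tr A^j$ for $j=2,3$. Lemma~\ref{lem:T}(i) shows that $\kappa_2\ne0$. It also shows that $\kappa_3\ne0$ for large $\ell$, since $\sum_{|m|\le\ell}(3m^2-\ell(\ell+1))^3\sim\frac{32}{35}\ell^7$.

By \eqref{eq:comm}, an off-diagonal block of $D$ intertwines the operators $T_r$ of two different molecules. If it were nonzero, it would be invertible, by Lemma~\ref{lem:T}(ii). The two molecules would then have the same $\tr T_1^2$, which is generically false. So $D$ is block diagonal, and we may treat each molecule separately.

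Taking traces in \eqref{eq:comm} gives $\tr(A\dot A)=\tr(A^2\dot A)=0$ for every linear combination $A$ of the matrices $f_{r2}$. Take $A=f_{12}$, which we may assume diagonal with distinct eigenvalues $\alpha_1,\alpha_2,\alpha_3$. Then $\dot A$ has zero diagonal, so subtracting a rotation makes $\dot A=0$. Rotations satisfy \eqref{eq:D} and \eqref{eq:comm}, by equivariance.

Now let $B=f_{r2}$ with $r\ge2$. Applying the trace identities to $A+tB$ shows that $\dot B$ is orthogonal to
\[
I,\quad A,\quad A^2,\quad B,\quad AB+BA,\quad B^2 .
\]
These generically span the symmetric matrices. The first three span the diagonal matrices. If $B$ has zero diagonal and entry $b_k$ in the positions avoiding the index $k$, the off-diagonal parts of the last three are $(b_k)$, $(-\alpha_kb_k)$ and $(b_1b_2b_3/b_k)$, which are generically independent. Hence $\dot B=0$.

It follows that $D$ commutes with $T_1$ and $T_2$, so it is a scalar $c_\ell$. For $s\ne r$, the binary forms $f_{ri}$ and $f_{sj}$ are coprime, so \eqref{eq:D} shows that $f_{ri}$ divides $\dot f_{ri}$. Write $\dot f_{ri}=c_{ri}f_{ri}$. Then $c_{ri}+c_{sj}=c_\ell$ for all $r,s$, so $c_{ri}$ does not depend on $r$.
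\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:het}, case (a)]
All large $\ell$ are spanning, by Lemma~\ref{lem:spanning}(ii). So $\dim Z_\ell$ is eventually nonincreasing, and $Z_\ell\to Z_{\ell-1}$ is bijective for all large $\ell$.

Fix such an $\ell$, generic frequencies below $\ell$, and $(\omega,\dot f)\in Z_{\ell-1}$. This vector extends to $Z_\ell$ for every generic choice of the $f_{t\ell}$. The entries $\cP$ give
\[
\ip{\dot g+\omega g}{f_{t\ell}}+\ip g{\dot f_{t\ell}}=0
\]
for each product $g$. As $f_{t\ell}$ ranges over a dense set, this shows that $\dot f$ induces an operator $D$, and that $\dot f_{t\ell}=-(D^\top+\omega)f_{t\ell}$. The entry $\cG_\ell^{tt}$ then gives $D+D^\top+\omega=0$, so $\dot f_{t\ell}=Df_{t\ell}$. The entry $\cQ_\ell^{rtt}$ gives
\[
T_{\dot f_{r2}}+\omega T_r+D^\top T_r+T_rD=0,
\]
which is \eqref{eq:comm}.

By Lemma~\ref{lem:rigid}, we may assume that $\dot f_{ri}=c_if_{ri}$ with $c_2=0$. The entries $\cG_i$ give $\sum_k(2c_i+\omega)_k\,\cG_i(f^{(k)})=0$, so $2c_i+\omega=0$ for all $i<\ell$. Taking $i=2$ gives $\omega=0$, and then every such $c_i$ is zero. Hence $Z_\ell$ is trivial for all large $\ell$.

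Lemma~\ref{lem:Y} now applies for all large $\ell$, so $Y_\ell\to Y_{\ell-1}$ is also eventually bijective. Each element of $Y_{\ell-1}$ then extends for every generic choice of the $f_{t\ell}$. So the last identity of Lemma~\ref{lem:Y} becomes the operator identity \eqref{eq:comm}.

Let $u\in Y_{\ell+1}$ with $\ell$ large, and apply Lemma~\ref{lem:rigid} at the levels $\ell$ and $\ell+1$. After subtracting a rotation, and using $u_{t\ell}=Df_{t\ell}$ at both levels, we get $u_{ri}=c_if_{ri}$ for all $i\le\ell+1$, with
\[
c_i+c_{\ell-i}=c_\ell\quad(1\le i<\ell),\qquad c_i+c_{\ell+1-i}=c_{\ell+1}\quad(1\le i\le\ell).
\]
Subtracting gives $c_{j+1}-c_j=c_{\ell+1}-c_\ell=c_1$ for $1\le j<\ell$. Thus $c_j=jc_1$, and $c_2=0$ forces $u=0$. So $Y_F$ is trivial for all large $F$. There are finitely many $K<S^2/4$, so one $F_0(S)$ works for all of them.
\end{proof}

\subsection{Many shells}

Let $\cC$ be the cubic part of $M^0$, for a single molecule. Its blocks are indexed by the multisets $\{i,j,i+j\}$ with $i+j\le F$ and $\{2,\ell,\ell\}$ with $2\le\ell\le F$, which we call \emph{triples}. The group $\mathrm{GL}(S,\CC)^F$ acts by mixing shells separately at each frequency, and $\cC$ is equivariant. The block of a triple $\tau$ takes values in
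\[
L_\tau=\bigotimes_\ell\operatorname{Sym}^{m_\ell}\CC^S,
\]
where $m_\ell$ is the multiplicity of $\ell$ in $\tau$. These modules are irreducible and pairwise non-isomorphic.

Give $\tau$ the weight $\nu(\tau)=1/\prod_\ell m_\ell!$, so that $\dim L_\tau\ge\nu(\tau)S^3$. The total weight of the triples is
\[
\nu_F=\frac{F(F-1)}4+\frac{F-2}2+\frac16=\rho_Fd_F .
\]
For a set $B\subset\{1,\dots,F\}$, put $d(B)=\sum_{\ell\in B}(2\ell+1)$.

\begin{lemma}\label{lem:hall}
The triples with all entries in $B$ have total weight at most $\rho_Fd(B)$.
\end{lemma}

\begin{proof}
Let $b=|B|$. If $b\le1$, only $B=\{2\}$ contains a triple, and $1/6\le5\rho_F$. Let $b\ge2$. The $k$th smallest element of $B$ is the sum of at most $k-1$ ordered pairs from $B$. So the triples $\{i,j,i+j\}$ contribute at most $b(b-1)/4$.

If $1\in B$ or $2\notin B$, the total is at most $\nu_b=\rho_bd_b\le\rho_Fd(B)$. Otherwise $b+1\le F$, and the total is at most
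\[
\nu_b+\tfrac12=\nu_{b+1}-\tfrac b2\le\rho_{b+1}(d_{b+1}-3)\le\rho_Fd(B).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:base}
If $2\le F\le S^{1/3}/2$ and $K\le\rho_FS^2-S^{5/3}$, then $Z_F$ is trivial.
\end{lemma}

\begin{proof}
For a single generic molecule, the map $\Phi_\ell:\CC^S\to\cH_\ell\otimes\CC$ given by $c\mapsto\sum_sc_sf_{s\ell}$ is onto. Each block of $\cC$ is the pullback, by these maps, of a nonzero invariant trilinear form. By irreducibility, that form has no kernel in any argument. Consequently:
\begin{quote}
$(\ast)$\quad If a variation $\dot f$ annihilates the block of $\tau$, then $\dot\Phi_\ell$ vanishes on $\ker\Phi_\ell$ for each $\ell\in\tau$.
\end{quote}

\emph{Step 1: the spaces $\im d\cC_{f^{(k)}}$ are independent.} A nonzero submodule of $\bigoplus L_\tau$ has the form $L_I=\bigoplus_{\tau\in I}L_\tau$, and $\dim L_I\ge\nu(I)S^3$. Let $B$ be the set of frequencies that occur in some triple outside $I$, and let $B^c$ be its complement. By $(\ast)$,
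\[
\dim(\im d\cC_f\cap L_I)\le S\,d(B^c)+\sum_{\ell\in B}(2\ell+1)^2\le S\,d(B^c)+5F^3 .
\]
If $B^c$ is empty, the ratio of $\dim L_I$ to this bound is at least $(S^3/6)/(5S/8)>\rho_FS^2$.

Otherwise take $\ell\in B^c$. Every triple containing $\ell$ lies in $I$, so $\nu(I)\ge\frac{\ell-1}2+\frac{F-\ell}2\ge\frac F4$. Lemma~\ref{lem:hall} also gives $\nu(I)\ge\rho_Fd(B^c)$. The ratio is then at least
\[
\frac{S^3}{S/\rho_F+20F^2}\ge\rho_FS^2-2F^2S .
\]
Since $n\le2F^2S$ and $4F^2S\le S^{5/3}$, Lemma~\ref{lem:stat} applies.

\emph{Step 2: $\ker d\cC_f$ consists of rotations.} Let $\dot f$ lie in the kernel. By $(\ast)$ for $\{2,2,2\}$, we have $\dot\Phi_2=E\Phi_2$, where the endomorphism $E$ annihilates the cubic form $\tr A^3$. The singular locus of this cubic is $\{xx^\top:x\cdot x=0\}$, the cone over a rational normal quartic. The linear automorphism group of that cone is $\CC^\times\times\SO(3,\CC)$. Nonzero scalars do not annihilate the cubic, so $E$ is an infinitesimal rotation.

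Subtract this rotation. Then $\cP_{11}$ gives $f_{r1}*\dot f_{r1}=0$, so $\dot f_{r1}=0$. The entries $\cP_{1,\ell-1}$ give $\dot f_{t\ell}=0$ for $\ell=3,\dots,F$ in turn.

\emph{Step 3.} Let $(\omega,\dot f)\in Z_F$. By Euler's identity, $\sum_kd\cC_{f^{(k)}}(\dot f^{(k)}+\frac13\omega_kf^{(k)})=0$. Steps 1 and 2 give $\dot f=-\frac13\omega f$, up to a rotation. The entries $\cG_1$ then give $\frac13\sum_k\omega_k\cG_1(f^{(k)})=0$, so $\omega=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:het}, case (b)]
The hypothesis forces $S^{1/3}>16$.

\emph{Condition $(\mathrm N_{K+1})$.} We work with $K'=K+1\le\rho_FS^2-3S^{5/3}$ molecules. Put $F_1=\lfloor S^{1/3}/2\rfloor$. If $F\le F_1$, apply Lemma~\ref{lem:base}. If $F>F_1$, note that $\frac14-\rho_{F_1}\le\frac1{3F_1}\le S^{-1/3}$. Hence $K'\le\rho_{F_1}S^2-S^{5/3}$, and $Z_{F_1}$ is trivial. For $\ell>F_1$,
\[
\Big\lceil\frac{K'}S\Big\rceil\le\frac S4-\frac52S^{2/3}\le\frac S4\cdot\frac{\ell-4}{\ell+1},
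\]
so $\ell$ is spanning by Lemma~\ref{lem:spanning}(i). Thus $Z_F$ is trivial.

\emph{Condition $(\mathrm H_1)$.} Now we work with one molecule, so $\omega=0$. Every $\ell\ge2$ is spanning. For $\ell\le4$ this holds because the $f_{si}$ span $\cH_i\otimes\CC$ for $i<\ell$, and for $\ell\ge5$ it follows from Lemma~\ref{lem:spanning}(i). The space $Z_1=\ker d\cG_1$ is trivial, so every $Z_\ell$ is trivial. By Lemma~\ref{lem:Y}, it suffices to show that $Y_2$ is trivial.

Let $u\in Y_2$, and let $D$ be the operator it induces. By \eqref{eq:D}, every linear relation among the $f_{r1}$ also holds among the $u_{r1}$. So $u_{r1}=Ef_{r1}$ for a $3\times3$ matrix $E$. Again by \eqref{eq:D}, the derivation defined by $E$ preserves the kernel of $*$ on $\operatorname{Sym}^2\CC^3$, which is spanned by $x_1^2+x_2^2+x_3^2$. Hence $E$ is a scalar $c$ plus a skew-symmetric matrix.

After subtracting a rotation, we have $u_{r1}=cf_{r1}$, $D=2c$ and $u_{t2}=2cf_{t2}$. In the proof of Lemma~\ref{lem:Y} we then have $\eta=2cv$. By Euler's identity, the entries $\cQ_2$ give
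\[
4c\,d\cQ_2(v)=d^2\cQ_2(u,v)=d\cQ_2(\eta)=2c\,d\cQ_2(v).
\]
Since $d\cQ_2\ne0$, we conclude that $c=0$, and so $u=0$.
\end{proof}

\end{document}
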